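\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation and terminology}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\xr}{\xrightarrow}

\begin{document}

\title[Arithmetic 3-manifolds with the same finite homology]{Arithmetic hyperbolic 3-manifolds\\ with the same finite homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite first homology group does not determine a closed arithmetic hyperbolic 3-manifold up to finitely many possibilities. We first construct a homology cylinder with totally geodesic boundary out of two regular truncated octahedra. We then use it to obtain infinitely many commensurable arithmetic rational homology 3-spheres whose first homology has order $32$. They lie in a single integral homology cobordism class, and their number grows at least exponentially with the volume.
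\end{abstract}

\maketitle

\section{Introduction}
In this paper, we study the following finiteness problem: \emph{given a finite abelian group $A$, are there only finitely many closed arithmetic hyperbolic 3-manifolds $M$ with $H_1(M)\cong A$?} The case $A=0$ is the well-known problem of whether there are infinitely many arithmetic integral homology 3-spheres. For background on the topology of arithmetic 3-manifolds, we refer to Reid's survey \cite{Reid}.

There is a reason to expect finiteness. Bergeron and Venkatesh \cite{BV} conjectured that the torsion of $H_1$ grows exponentially with the volume along exhausting congruence towers. Moreover, the usual ways of changing a 3-manifold without changing its homology, such as $1/n$-surgery or regluing by a Torelli map, give no control over arithmeticity.

Our first result answers the problem in the negative.

\medskip\noindent
\textbf{Theorem \ref{main}} (The infinitude theorem)\textbf{.}
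\emph{There are infinitely many pairwise non-homeomorphic, closed, orientable, arithmetic hyperbolic 3-manifolds $M$ with}
\[H_1(M)\cong \Z/2\Z\oplus\Z/2\Z\oplus\Z/8\Z .\]
\emph{They can be taken to be all commensurable, and all integrally homology cobordant.}
\medskip

In particular, the volume of an arithmetic rational homology 3-sphere is not bounded by any function of the order of its first homology, even within one commensurability class. Our second result says that the examples are numerous.

\medskip\noindent
\textbf{Theorem \ref{count}} (The counting theorem)\textbf{.}
\emph{There are constants $v,\kappa>0$ such that, for every $n\geq1$, the family in Theorem \ref{main} contains at least $\kappa\,2^n/n$ pairwise non-homeomorphic manifolds of volume $(4n+2)v$.}
\medskip

We do not settle the case $A=0$, which to our knowledge remains open.

The paper is arranged as follows. In Section 2, we show that manifolds tiled by a certain truncated octahedron are arithmetic. In Section 3, we construct one rational homology sphere of this kind, divided by a totally geodesic surface $S$ of genus two. In Section 4, we construct a homology cylinder over $S$ from the same octahedron. This is the main point: its double can be inserted along $S$ any number of times, and this changes neither the homology nor the commensurability class. In Section 5, we prove the two theorems. Section 6 contains remarks on integral homology spheres and on torsion growth. All computations are done by hand and are given in full.

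\medskip
We mention the closest earlier work. Infinite families of arithmetic rational homology spheres were found by Calegari--Dunfield \cite{CD}, Boston--Ellenberg \cite{BE}, and Ferrari--Kolpakov--Reid \cite{FKR}, with no uniform bound on the order of $H_1$. Without the requirement of arithmeticity, Brock--Dunfield \cite{BD} constructed hyperbolic 3-manifolds with prescribed homology and large injectivity radius at most points, and Abdurrahman--Adve--Giri--Lowe--Zung \cite{AAGLZ} constructed a tower of hyperbolic rational homology spheres with $|H_1|$ bounded. Guo \cite{Guo} recently gave cofinal towers of cusped manifolds with torsion-free, but infinite, first homology.

Several of our ingredients are known. The Coxeter prism of Section 2 is classical; see \cite{BY} for the arithmeticity of such prisms. The manifolds obtained from a single octahedron, among them our manifold $K$, were enumerated in \cite{FMP} and \cite{HPP}. Rational homology spheres with embedded totally geodesic surfaces appear in \cite{DeBlois}. Lemma \ref{insert} is the standard fact that the mirror image of a homology cylinder is its inverse up to homology cobordism (see \cite{Levine}).

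\begin{nota}
Homology is taken with integer coefficients. Paths are composed from left to right. Two closed orientable 3-manifolds $M$ and $M'$ are \emph{(integrally) homology cobordant} if there is a compact orientable smooth 4-manifold $W$ with $\partial W=M\sqcup M'$ and $H_*(W,M)=H_*(W,M')=0$.
\end{nota}

\section{Truncated octahedra and arithmeticity}
In this section, we introduce our building block and its reflection group.

\subsection{A Coxeter prism}
Let $\Lambda=\Z e_1\oplus\cdots\oplus\Z e_4$ be the lattice with Gram matrix
\begin{equation}\label{gram}
(e_i\cdot e_j)=
\begin{pmatrix}4&-2&0&0\\-2&4&-2&0\\0&-2&2&-3\\0&0&-3&6\end{pmatrix}.
\end{equation}
The leading principal minors are $4,12,8,-60$. Hence the signature is $(3,1)$, and $\Lambda\otimes\mathbb{R}$ contains a hyperboloid model of $\HH^3$. Put $e_5=-2e_1+e_2+4e_3+2e_4$. Then
\[e_5\cdot e_5=20,\qquad e_5\cdot e_1=-10,\qquad e_5\cdot e_2=e_5\cdot e_3=e_5\cdot e_4=0.\]

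We use the following facts from \cite[Sections 2--4]{Vinberg}. Spacelike vectors which span $\mathbb{R}^{3,1}$, have pairwise non-positive products, and have an indecomposable Gram matrix are the outer normals of an acute-angled polyhedron in $\HH^3$. Its edges and vertices correspond to the positive definite principal submatrices of sizes $2$ and $3$. It is compact if it has a vertex and every edge has two vertices.

Let $P$ be the polyhedron given in this way by $e_1,\dots,e_5$. The pairs of faces $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ meet at the angles $\pi/3$, $\pi/4$, $\pi/6$. The faces $1$ and $5$ are ultraparallel, and all other pairs are orthogonal. The vertices are
\[\{1,2,3\},\ \{1,2,4\},\ \{1,3,4\},\ \{2,3,5\},\ \{2,4,5\},\ \{3,4,5\}.\]
Thus $P$ is a compact Coxeter polyhedron, combinatorially a triangular prism. Let $r_i$ be the reflection in $e_i$, and put $\Gamma=\langle r_1,\dots,r_5\rangle$. This is a discrete group with fundamental domain $P$.

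\begin{lem}\label{arith}
The group $\Gamma$ is a cocompact arithmetic lattice.
\end{lem}

\begin{proof}
We have $2(e_j\cdot e_i)/(e_i\cdot e_i)\in\Z$ for $1\leq i\leq5$ and $1\leq j\leq4$. So $\Gamma$ is contained in the arithmetic group ${\rm O}(\Lambda)$. The latter is discrete and $\Gamma$ is cocompact, so the index is finite.
\end{proof}

\subsection{The octahedron}
The subgroup $G=\langle r_1,r_2,r_3\rangle$ is the octahedral group of order $48$. The union $\OO=GP$ is a regular truncated octahedron whose symmetry group is $G$. It has eight hexagonal faces, made of copies of the face $4$ of $P$, and six square faces, made of copies of the face $5$. Two adjacent hexagons meet at the angle $\pi/3$, and a square is orthogonal to the adjacent hexagons.

\begin{defn}
A compact connected hyperbolic 3-manifold is \emph{tiled by $\OO$} if it is obtained from finitely many copies of $\OO$ by identifying faces in pairs, where each identification is the restriction of an element of $G$.
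\end{defn}

\begin{prop}\label{tiled}
If a closed hyperbolic 3-manifold $M$ is tiled by $m$ copies of $\OO$, then $M=\HH^3/\Pi$ for a subgroup $\Pi$ of index $48m$ in $\Gamma$, and the tiling lifts to $\{g\OO\}_{g\in\Gamma}$. In particular, $M$ is arithmetic.
\end{prop}

\begin{proof}
Lift the tiling to $\HH^3$ so that $\OO$ is one of the tiles. By the condition on the identifications, two adjacent tiles are mirror images in their common face. The reflections in the faces of $\OO$ are the $G$-conjugates of $r_4$ and $r_5$, so the tiles are the $g\OO$ with $g\in\Gamma$. An isometry which sends $\OO$ to $g\OO$ belongs to $gG\subset\Gamma$. Therefore the deck group is contained in $\Gamma$, and its index is $\vol(M)/\vol(P)=48m$.
\end{proof}

\section{A rational homology sphere}
In this section, we construct a manifold $K$ with totally geodesic boundary from one copy of $\OO$, and we compute the homology of a twisted double of $K$.

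\subsection{The manifold $K$}
We label the squares of $\OO$ as $Q_i$ with $i\in\Z/6\Z$, so that $Q_i$ is opposite to $Q_{i+3}$. A hexagon is named by the three squares which it meets. Thus the hexagons are
\[F_i=\{i-1,i,i+1\}\quad(i\in\Z/6\Z),\qquad E=\{0,2,4\},\qquad E'=\{1,3,5\}.\]
We write $ij$ for the oriented edge from $Q_i$ to $Q_j$ shared by two hexagons. Every bijection between two of the above triples is induced by a unique element of $G$. We pair the hexagons as follows:
\[
\begin{array}{ll}
\alpha:F_1\to F_3,\ \ (0,1,2)\mapsto(4,3,2),\quad&
\beta:F_2\to F_4,\ \ (1,2,3)\mapsto(5,4,3),\\[1mm]
\gamma:F_0\to F_5,\ \ (5,0,1)\mapsto(4,5,0),&
\delta:E\to E',\ \ (0,2,4)\mapsto(5,1,3).
\end{array}
\]
Let $K$ be the quotient space.

\begin{lem}\label{K}
The space $K$ is a compact orientable hyperbolic 3-manifold with totally geodesic boundary, and
\begin{equation}\label{pres}
\pi_1(K)=\langle\alpha,\beta,\gamma,\delta\mid
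\alpha\beta^{-1}\alpha^{-1}\beta\gamma^{-2},\ \
\alpha\delta\beta\delta^{-1}\gamma^{-1}\delta^{-1}\rangle .
\end{equation}
\end{lem}

\begin{proof}
The twelve edges $ij$ fall into two cycles:
\begin{equation}\label{cycles}
\begin{split}
&01\xr{\ \alpha\ }43\xr{\beta^{-1}}23\xr{\alpha^{-1}}21\xr{\ \beta\ }45\xr{\gamma^{-1}}50\xr{\gamma^{-1}}01,\\
&02\xr{\ \alpha\ }42\xr{\ \delta\ }31\xr{\ \beta\ }35\xr{\delta^{-1}}40\xr{\gamma^{-1}}51\xr{\delta^{-1}}02 .
\end{split}
\end{equation}
Each cycle has total angle $6\cdot\pi/3=2\pi$ and returns to the first edge with the same orientation. Since the squares are orthogonal to the hexagons, $K$ is a hyperbolic manifold, and the squares form its totally geodesic boundary.

The cyclic orders
\[(5,0,1),\ (2,1,0),\ (1,2,3),\ (4,3,2),\ (3,4,5),\ (0,5,4),\ (0,4,2),\ (1,3,5)\]
orient the hexagons coherently, and each pairing reverses them. So $K$ is orientable.

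Finally, $K$ deformation retracts to the dual 2-complex. This has one vertex, one loop for each pairing (leaving $\OO$ through the source face and returning through the target face), and one 2-cell for each cycle in \eqref{cycles}. This gives \eqref{pres}.
\end{proof}

Abelianizing \eqref{pres}, we obtain
\begin{equation}\label{HK}
H_1(K)=\Z\alpha\oplus\Z\beta\oplus(\Z/2\Z)\gamma,\qquad \delta=\alpha+\beta+\gamma .
\end{equation}

\subsection{The boundary surface}
Put $S=\partial K$. We use the cell structure on $S$ dual to the tiling by the squares. Its vertices are the centers of the $Q_i$, which we denote by $i$. For each pairing $x$ and each $i$ in its source triple, there is an edge $x_i$ from $i$ to $x(i)$:
\[
\begin{array}{llll}
\alpha_0:0\to4,\quad&\beta_1:1\to5,\quad&\gamma_5:5\to4,\quad&\delta_0:0\to5,\\
\alpha_1:1\to3,&\beta_2:2\to4,&\gamma_0:0\to5,&\delta_2:2\to1,\\
\alpha_2:2\to2,&\beta_3:3\to3,&\gamma_1:1\to0,&\delta_4:4\to3.
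\end{array}
\]
The 2-cells are four regular right-angled hexagons. We read their boundaries by following the initial points and the terminal points in \eqref{cycles}:
\begin{align*}
h_1&=\alpha_0\,\beta_2^{-1}\alpha_2^{-1}\beta_2\,\gamma_5^{-1}\gamma_0^{-1},&
h_2&=\alpha_1\,\beta_3^{-1}\alpha_1^{-1}\beta_1\,\gamma_0^{-1}\gamma_1^{-1},\\
h_3&=\alpha_0\,\delta_4\,\beta_3\,\delta_4^{-1}\gamma_5^{-1}\delta_0^{-1},&
h_4&=\alpha_2\,\delta_2\,\beta_1\,\delta_0^{-1}\gamma_1^{-1}\delta_2^{-1}.
\end{align*}
The inclusion $\iota:S\to K$, followed by the retraction to the dual 2-complex, sends $x_i$ to $x$.

The edges $\alpha_0,\beta_2,\gamma_0,\gamma_1,\delta_4$ form a spanning tree. So $S$ is connected, and it has genus two because $\chi(S)=6-12+4=-2$. After collapsing this tree, the relations $h_1,\dots,h_4$ become equivalent in homology to
\begin{equation}\label{rel}
\gamma_5=-\alpha_2,\qquad\beta_1=\beta_3,\qquad\delta_0=\alpha_2+\beta_3 .
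\end{equation}
Hence $H_1(S)$ is free on the cycles determined by the edges $\alpha_2,\beta_3,\delta_2,\alpha_1$, that is, on
\begin{equation}\label{basis}
a=\alpha_2,\qquad b=\beta_3,\qquad c=\delta_2\,\gamma_1\,\alpha_0\,\beta_2^{-1},\qquad d=\alpha_1\,\delta_4^{-1}\alpha_0^{-1}\gamma_1^{-1}.
\end{equation}
By \eqref{HK}, we have
\begin{equation}\label{iota}
\iota_*a=\alpha,\qquad\iota_*b=\beta,\qquad\iota_*c=2\alpha,\qquad\iota_*d=-\alpha-\beta .
\end{equation}

\begin{lem}\label{mu}
There is an isometric involution $\mu$ of $S$ which exchanges $Q_0$ and $Q_5$, preserves each of the other squares, and satisfies
\[\mu_*a=-a,\qquad\mu_*b=-b,\qquad\mu_*c=c-a+b,\qquad\mu_*d=d+a-b .\]
\end{lem}

\begin{proof}
Define an involution of the 1-skeleton as follows. It exchanges the vertices $0$ and $5$ and fixes the others. It exchanges $\alpha_0$ with $\gamma_5$, and $\beta_1$ with $\gamma_1$. It reverses each of $\alpha_2,\beta_3,\gamma_0,\delta_0$, and it fixes $\alpha_1,\beta_2,\delta_2,\delta_4$. The images of $h_1,\dots,h_4$ are
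\begin{align*}
&\gamma_5\,\beta_2^{-1}\alpha_2\,\beta_2\,\alpha_0^{-1}\gamma_0,&&
\alpha_1\,\beta_3\,\alpha_1^{-1}\gamma_1\,\gamma_0\,\beta_1^{-1},\\
&\gamma_5\,\delta_4\,\beta_3^{-1}\delta_4^{-1}\alpha_0^{-1}\delta_0,&&
\alpha_2^{-1}\delta_2\,\gamma_1\,\delta_0\,\beta_1^{-1}\delta_2^{-1},
\end{align*}
and these are cyclic permutations of $h_1^{-1},\dots,h_4^{-1}$ respectively. Since the 2-cells are regular hexagons, the involution extends to an isometry $\mu$ of $S$, which preserves the dual tiling by squares. We have
\[\mu(c)=\delta_2\,\beta_1\,\gamma_5\,\beta_2^{-1},\qquad\mu(d)=\alpha_1\,\delta_4^{-1}\gamma_5^{-1}\beta_1^{-1},\]
so the formulas follow from \eqref{rel}.
\end{proof}

\subsection{The twisted double}
Let $M_0=K\cup_\mu K$ be obtained by gluing two copies of $K$ by $\mu$. Since $S$ is connected, $M_0$ is orientable.

\begin{prop}\label{M0}
We have $H_1(M_0)\cong\Z/2\Z\oplus\Z/2\Z\oplus\Z/8\Z$.
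\end{prop}

\begin{proof}
By the Mayer--Vietoris sequence, $H_1(M_0)$ is the cokernel of
\[(\iota_*,-\iota_*\mu_*):H_1(S)\to H_1(K)\oplus H_1(K).\]
By \eqref{iota}, the image of $\iota_*$ is the summand $U=\Z\alpha\oplus\Z\beta$ in \eqref{HK}, and $L=\Ker\iota_*$ is generated by $c-2a$ and $d+a+b$. Therefore
\[H_1(M_0)\cong(\Z/2\Z)^2\oplus U/\iota_*\mu_*(L).\]
Lemma \ref{mu} gives
\[\iota_*\mu_*(c-2a)=\iota_*(c+a+b)=3\alpha+\beta,\qquad
\iota_*\mu_*(d+a+b)=\iota_*(d-2b)=-\alpha-3\beta .\]
The quotient of $U$ by these two elements is cyclic of order $8$.
\end{proof}

\section{A homology cylinder}
In this section, we show that a double cover of $K$ has the homology of a product.

\begin{defn}
A \emph{homology cylinder} is a compact connected orientable 3-manifold $C$ with two boundary components $S_0$ and $S_1$ such that $H_*(C,S_0)=H_*(C,S_1)=0$.
\end{defn}

By \eqref{pres}, there is a homomorphism $\varepsilon:\pi_1(K)\to\Z/2\Z$ with
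\[\varepsilon(\alpha)=\varepsilon(\beta)=0,\qquad\varepsilon(\gamma)=\varepsilon(\delta)=1 .\]
Let $C\to K$ be the corresponding double cover. It is tiled by two copies $\OO_0$ and $\OO_1$ of $\OO$.

For every edge $x_i$ of $S$, we have $\varepsilon(x)\equiv x(i)-i \pmod 2$. Hence $\partial C$ has two components, and each of them projects isometrically onto $S$. One component $S_0$ consists of the squares $Q_0,Q_2,Q_4$ of $\OO_0$ and the squares $Q_1,Q_3,Q_5$ of $\OO_1$. The other component $S_1$ is its image under the deck transformation. We identify both with $S$ by the projection.

\begin{prop}\label{cyl}
The manifold $C$ is a homology cylinder.
\end{prop}

\begin{proof}
In the dual 2-complex of $C$, write $x$ and $x'$ for the lifts of the loop $x$ which start in $\OO_0$ and in $\OO_1$ respectively. Both lifts of the first relator in \eqref{pres} have cellular boundary $-\gamma-\gamma'$. The two lifts of the second relator have cellular boundaries
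\[\alpha+\beta'-\gamma'-\delta\qquad\text{and}\qquad\alpha'+\beta-\gamma-\delta' .\]
We collapse the edge $\gamma$, which is a spanning tree. Then $H_1(C)$ is free on $\alpha,\beta',\beta,\alpha'$, and we have $\gamma'=0$, $\delta=\alpha+\beta'$ and $\delta'=\alpha'+\beta$.

The edge $x_i$ of $S_0$ maps to $x$ if $i$ is even, and to $x'$ if $i$ is odd. So the basis \eqref{basis} of $H_1(S_0)$ is mapped as follows:
\begin{align*}
a&\mapsto\alpha,& c&\mapsto\delta+\gamma'+\alpha-\beta=2\alpha+\beta'-\beta,\\
b&\mapsto\beta',& d&\mapsto\alpha'-\delta-\alpha-\gamma'=-2\alpha-\beta'+\alpha'.
\end{align*}
The matrix is triangular with diagonal entries $1,1,-1,1$. Thus $H_1(S_0)\to H_1(C)$ is an isomorphism. By the deck transformation, so is $H_1(S_1)\to H_1(C)$.

It follows that $H_0(C,S_j)=H_1(C,S_j)=0$, and hence $H^0(C,S_j)=H^1(C,S_j)=0$, for $j=0,1$. The Poincar\'e--Lefschetz duality $H_k(C,S_j)\cong H^{3-k}(C,S_{1-j})$ gives the vanishing in degrees $2$ and $3$.
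\end{proof}

Let $D=C\cup_{S_1}C$ be the double of $C$ along $S_1$. It is tiled by four copies of $\OO$. Its boundary is totally geodesic and consists of two copies of $S_0=S$.

\begin{lem}\label{insert}
Let $M=X\cup_SY$ be a closed orientable 3-manifold divided along $S$, and let $M'=X\cup_SD\cup_SY$. Then $M$ and $M'$ are homology cobordant.
\end{lem}

\begin{proof}
Let $W$ be obtained by attaching $C\times[-1,1]$ to $M\times[0,1]$, identifying $S_0\times[-1,1]$ with a bicollar of $S$ in $M\times\{1\}$, and rounding the corners. Then $W$ is orientable and $\partial W=M\sqcup M'$. By excision and Proposition \ref{cyl}, we have $H_*(W,M)\cong H_*(C,S_0)=0$. By duality, $H_*(W,M')=0$ as well.
\end{proof}

\section{The infinitude theorem and the counting theorem}
In this section, we insert copies of $D$ into $M_0$, and we count the resulting manifolds.

\subsection{The infinitude theorem}
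For $n\geq1$, let $\mathcal{W}_n$ be the set of sequences $w=(w_0,\dots,w_n)\in\{{\rm id},\mu\}^{n+1}$ in which $\mu$ appears an odd number of times. It has $2^n$ elements. For $w\in\mathcal{W}_n$, we put
\[M_w=K\cup_{w_0}D\cup_{w_1}D\cup_{w_2}\cdots\cup_{w_{n-1}}D\cup_{w_n}K ,\]
with $n$ copies of $D$. We also put $v=\vol(\OO)$.

\begin{thm}[The infinitude theorem]\label{main}
There are infinitely many pairwise non-homeomorphic, closed, orientable, arithmetic hyperbolic 3-manifolds $M$ with
\[H_1(M)\cong \Z/2\Z\oplus\Z/2\Z\oplus\Z/8\Z .\]
They can be taken to be all commensurable, and all integrally homology cobordant.
\end{thm}

\begin{proof}
Let $w\in\mathcal{W}_n$. The pieces of $M_w$ are orientable, and they are glued in a chain by isometries of connected totally geodesic surfaces. So $M_w$ is a closed orientable hyperbolic manifold.

The gluing maps send squares to squares, and every isometry between two squares of $\OO$ is the restriction of an element of $G$. Hence $M_w$ is tiled by $4n+2$ copies of $\OO$. By Proposition \ref{tiled}, it is arithmetic and finitely covers $\HH^3/\Gamma$.

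If we delete all the copies of $D$, we obtain $M_0$, because the product of the $w_k$ is $\mu$. By applying Lemma \ref{insert} $n$ times, we see that $M_w$ is homology cobordant to $M_0$. So Proposition \ref{M0} gives $H_1(M_w)$.

Finally, $\vol(M_w)=(4n+2)v$. By Mostow rigidity, different values of $n$ give non-homeomorphic manifolds.
\end{proof}

\subsection{The counting theorem}
Let $j_w:K\to M_w$ be the inclusion of the first piece.

\begin{lem}\label{marked}
Let $w,w'\in\mathcal{W}_n$. If there is an isometry $f:M_w\to M_{w'}$ with $f\circ j_w=j_{w'}$, then $w=w'$.
\end{lem}

\begin{proof}
A lift of $f$ to $\HH^3$ sends some tile to a tile. As in the proof of Proposition \ref{tiled}, it belongs to $\Gamma$, so $f$ preserves the tilings. The squares cut each manifold into a chain $K,C,\dots,C,K$, and therefore $f$ maps the $k$-th piece to the $k$-th piece for every $k$.

On the first copy of $C$, the map $f$ is an isometry which preserves the tiling and restricts to $w_0'w_0^{-1}\in\{{\rm id},\mu\}$ on $S_0$. The squares $Q_0$ and $Q_2$ of $S_0$ belong to the same tile $\OO_0$. Their images $Q_5$ and $Q_2$ under $\mu$ belong to different tiles. So $w_0=w_0'$.

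An isometry of $C$ which is the identity on a boundary component is the identity. Hence $f$ is the identity on the first copy of $D$. Repeating the argument, we obtain $w_k=w_k'$ for all $k$.
\end{proof}

\begin{lem}\label{emb}
There is a constant $B$ such that any closed hyperbolic 3-manifold $M$ tiled by $m$ copies of $\OO$ admits at most $Bm$ isometric embeddings $K\to M$.
\end{lem}

\begin{proof}
Write $K=\widetilde K/\Delta$, where $\widetilde K\subset\HH^3$ is convex and $\Delta$ is generated by isometries $s_1,\dots,s_4$ of $\HH^3$. Fix $p\in\widetilde K$, and let $R$ be the maximum of the distances from $p$ to $s_kp$. Let $N$ be the number of elements of $\Gamma$ which move some point of $P$ by at most $R$. It is finite, and it is unchanged if we replace $P$ by a $\Gamma$-translate.

By Proposition \ref{tiled}, $M=\HH^3/\Pi$ with $\Pi\subset\Gamma$, and $\Pi$ has a fundamental domain consisting of $48m$ translates of $P$. An isometric embedding $K\to M$ is induced by an isometry $g$ of $\HH^3$ with $g\Delta g^{-1}\subset\Pi$. We may assume that $gp$ lies in one of these $48m$ translates. Once the translate is fixed, there are at most $N^4$ possibilities for the tuple $(gs_kg^{-1})_k$.

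This tuple determines $g$ up to the centralizer of $\Delta$. An element of the centralizer fixes pointwise the limit circle of the Fuchsian group $\pi_1(S)\subset\Delta$, so the centralizer has order at most two. Thus we can take $B=96N^4$.
\end{proof}

\begin{thm}[The counting theorem]\label{count}
There are constants $v,\kappa>0$ such that, for every $n\geq1$, the family in Theorem \ref{main} contains at least $\kappa\,2^n/n$ pairwise non-homeomorphic manifolds of volume $(4n+2)v$.
\end{thm}

\begin{proof}
Let $M$ be one of the manifolds $M_w$ with $w\in\mathcal{W}_n$. For each $w\in\mathcal{W}_n$ such that $M_w$ is homeomorphic to $M$, Mostow rigidity gives an isometry $f_w:M_w\to M$. By Lemma \ref{marked}, the embeddings $f_w\circ j_w:K\to M$ are pairwise distinct. By Lemma \ref{emb}, there are at most $B(4n+2)\leq6Bn$ such $w$. Since $\#\mathcal{W}_n=2^n$, the assertion holds with $\kappa=1/(6B)$.
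\end{proof}

\section{Remarks}

\subsection{Integral homology spheres}
Our octahedron cannot be used for the case $A=0$: \emph{no manifold tiled by $\OO$ is an integral homology sphere.}

Indeed, the matrix \eqref{gram} has rank $3$ modulo $3$. So the image of $\Gamma$ in ${\rm GL}(\Lambda/3\Lambda)$ preserves a line, namely the radical, and acts on the quotient by this line through the solvable group ${\rm O}_3(\F_3)\cong \mathfrak{S}_4\times\Z/2\Z$. Hence this image is solvable. The kernel of ${\rm GL}_4(\Z/3^k\Z)\to{\rm GL}_4(\F_3)$ is a $3$-group for every $k$. Therefore $\Gamma$ is residually solvable, and it has no non-trivial perfect subgroup.

On the other hand, Lemma \ref{insert} holds for any homology cylinder. For another arithmetic Coxeter prism, the case $A=0$ would thus follow from two finite objects tiled by that prism: one integral homology sphere divided along a mirror surface, and one homology cylinder with mirror boundary which has the same tiled surface as an end.

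\subsection{Torsion growth}
Along our family, $\log|H_1(M_w)|/\vol(M_w)$ tends to $0$. This does not conflict with the conjecture of \cite{BV}. Every point of $M_w$ lies in a copy of $K$ or $C$, so the injectivity radius is uniformly bounded above at every point. In particular, the manifolds $M_w$ do not converge to $\HH^3$ in the sense of Benjamini and Schramm.

\end{document}
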